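\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Aa}{{\EuScript A}}
\newcommand{\Bb}{{\EuScript B}}
\newcommand{\Hh}{{\EuScript H}}
\newcommand{\Qq}{{\EuScript Q}}
\newcommand{\Rr}{{\EuScript R}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
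\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title{Gluing Nash images of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbone and Fernando proved that a compact semialgebraic set of dimension $d$ is a Nash image of the closed unit ball of $\R^d$ exactly when it is connected by analytic paths. We give a short proof of their theorem. After one application of Hironaka's desingularization, it reduces to the following fact, which we prove with an explicit formula: \emph{if two Nash images of a ball in a compact Nash manifold share an interior point, their union is a Nash image of the ball}.

The same argument yields Fernando's theorem on Nash images of $\R^m$ for $m\geq2$, and from both results we recover the Carbone--Fernando criterion for the existence of surjective Nash maps. We also show that Shiota's condition on a single path, which has been listed as equivalent to connectedness by analytic paths, needs an amendment in dimension $\geq3$.
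\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A set $\Ss\subset\R^n$ is \emph{semialgebraic} if it is a finite union of sets defined by finitely many sign conditions on polynomials. A map on $\Ss$ is \emph{Nash} if it extends to an analytic map with semialgebraic graph on an open semialgebraic neighborhood of $\Ss$. Its image is then a \emph{Nash image} of $\Ss$. A \emph{Nash manifold} is a semialgebraic analytic submanifold of an affine space, of pure dimension and without boundary. We write $\Bb_m$ and $\ol{\Bb}_m$ for the open and closed unit balls of $\R^m$. Nash images are semialgebraic by the Tarski--Seidenberg theorem, and it is natural to ask for a converse.

\begin{prob}\label{prob}
Which semialgebraic sets are Nash images of $\ol{\Bb}_m$? Which are Nash images of some other given semialgebraic set?
\end{prob}

Since balls are convex, a Nash image $\Ss$ of a ball is \emph{connected by analytic paths}: any two of its points are the ends of an analytic path $[0,1]\to\Ss$. If $Z$ is the Zariski closure of $\Ss$, we denote by $\Reg(\Ss)$ the interior in $Z$ of $\Ss\setminus\Sing(Z)$. Its complement in $\Ss$ has dimension smaller than $\dim(\Ss)$.

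\subsection{State of the art}
Working on a conjecture of Shiota, Fernando \cite{fe} showed that the Nash images of affine spaces are the semialgebraic sets connected by analytic paths. Fernando and Ueno \cite{fu} studied polynomial images of closed balls. Carbone and Fernando \cite{cf1} then answered the first question in Problem \ref{prob} and deduced a criterion for the second one. We know of two proofs of their characterization, and both begin with resolution of singularities.

\subsubsection{The original proof}
In \cite{cf1} the set is replaced by a checkerboard set with connected regular locus, using \cite[Thm.8.4]{fe}. This set is covered by simplices, which are swept out in turn by a path in a space of Nash maps. The path is approximated by a polynomial one with prescribed jets, and estimates on three derivatives show that the image does not change.

\subsubsection{The proof by uniformization}
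In \cite{cf3} the set is replaced by a connected compact Nash manifold, which is then covered by a simplicial prism. The replacement uses Nash doubles, a folding theorem, and the uniformization by Nash manifolds with corners obtained in \cite{cf2} by means of drilling blow-ups.

\subsection{Main results}
Our main goal is a direct proof of the core theorem of \cite{cf1}.

\begin{thm}[Compact Nash images, {\cite[Thm.1.19]{cf1}}]\label{main}
For a non-empty compact semialgebraic set $\Ss\subset\R^n$ of dimension $d$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Ss=f(\ol{\Bb}_d)$ for some Nash map $f:\R^d\to\R^n$.
\item[(ii)] $\Ss=f(\ol{\Bb}_m)$ for some $m\geq d$ and some Nash map $f:\R^m\to\R^n$.
\item[(iii)] Any two points of $\Ss$ are joined by a Nash path in $\Ss$.
\item[(iv)] Any two points of $\Ss$ are joined by an analytic path in $\Ss$.
\item[(v)] $\Ss$ is pure dimensional, and some Nash path $\alpha:[0,1]\to\Ss$ meets every connected component of $\Reg(\Ss)$ and, if $d\geq3$, lies in $\Reg(\Ss)$ at all but finitely many times.
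\item[(vi)] Condition {\rm(v)} holds with an analytic path in place of a Nash path.
\end{itemize}
\end{thm}

The clause for $d\geq3$ in (v) and (vi) is absent from \cite{cf1} and from \cite[Main Thm.1.4]{fe}. It cannot be omitted: Example \ref{counter} shows that \emph{without it, {\rm(v)} does not imply {\rm(iv)} for any $d\geq3$}. All the other implications stated in \cite[Thm.1.19]{cf1} that do not start from (v) or (vi), and the whole statement for $d\leq2$, are contained in Theorem \ref{main}.

\subsubsection{Key result}
The proof rests on Lemma \ref{glue}, which says that two overlapping Nash images of a ball in a compact Nash manifold can be merged into one. This makes the problem local, and after desingularization the local problem is solved by monomial maps. We need no control of derivatives of the maps, no approximation theorem, no drilling blow-ups and no doubles. Curves need no separate treatment.

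Several ingredients come from earlier work. The reduction to unions of quadrants and the lifting of paths are standard; see \cite{k,bp,fe,cf2} and, for a recent use, \cite{aacv}. The map $\rho$ of \S\ref{models}, the retraction of a linear combination of Nash maps onto the manifold, and the use of degree to prove surjectivity all occur in \cite{cf1}. Our bridges between quadrants are thickened versions of the arcs called bridges in \cite{fu}. As far as we know, Lemma \ref{glue} and its proof are new.

\subsubsection{General surjective Nash maps}
One extra paragraph makes the argument work for open balls. It gives the following result of Fernando.

\begin{thm}[Nash images, {\cite[Main Thm.1.4]{fe}}]\label{open}
A non-empty semialgebraic set of dimension $d$ that is connected by analytic paths is a Nash image of $\R^m$ for each $m\geq\max\{d,2\}$.
\end{thm}

A semialgebraic set is \emph{irreducible} if its Nash functions form an integral domain. Every semialgebraic set is the irredundant union of finitely many maximal irreducible semialgebraic subsets, its \emph{irreducible components} \cite{fg}. We write $\Ss^{(d)}$ for the set of points at which $\Ss$ has local dimension $d$.

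\begin{thm}[Surjective Nash maps, {\cite[Thm.1.14]{cf1}}]\label{surj}
Let $\Ss_1,\ldots,\Ss_r$ be the irreducible components of a semialgebraic set $\Ss\subset\R^m$ and put $d_i:=\dim(\Ss_i)$. Let $\Tt_1,\ldots,\Tt_r\subset\R^n$ be semialgebraic sets connected by analytic paths that have a common point. Whenever $\Tt_i$ is not compact, assume that $\Ss_i^{(d_i)}$ is not compact and $d_i\geq2$. Then there is a Nash map $f:\Ss\to\bigcup_i\Tt_i$ with $f(\Ss_i)=\Tt_i$ for all $i$ if and only if $\dim(\Tt_i)\leq d_i$ for all $i$.
\end{thm}

The requirement $d_i\geq2$ is used in the proof given in \cite{cf1}, although it is not written in the statement. It is needed, because a Nash function on $[0,+\infty)$ is eventually monotone and so is not onto $\R$ \cite[Ex.4.3]{cf1}.

\subsection{Structure of the article}
Section \ref{s2} collects the classical tools and applies desingularization. Section \ref{s3} contains the gluing lemma and completes the proofs of Theorem \ref{open} and of the equivalence of (i)--(iv) in Theorem \ref{main}. Conditions (v) and (vi) are treated in Section \ref{s4}, and Theorem \ref{surj} in Section \ref{s5}. No result of \cite{cf1,cf2,cf3,fe,fu} is assumed.

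\section{Models and preliminary results}\label{s2}

\subsection{Balls and boxes}\label{models}
The map
$$
\rho:\R^m\to\ol{\Bb}_m,\quad x\mapsto\frac{2x}{1+\|x\|^2}
$$
restricts to a homeomorphism of $\ol{\Bb}_m$ and tends to $0$ at infinity. Composing with $\rho$, we see that \emph{each Nash image $\Aa$ of $\ol{\Bb}_m$ satisfies $\Aa=f(\ol{\Bb}_m)=f(\R^m)$ for some Nash map $f$ on $\R^m$}.

Let $1\leq d\leq m$. The map $x\mapsto(\rho(\sqrt{d}\,x_1),\ldots,\rho(\sqrt{d}\,x_d))$, where $\rho$ is taken in one variable, sends $\ol{\Bb}_m$ onto $[-1,1]^d$. The map $x\mapsto x/\sqrt{1-\|x\|^2}$ is a Nash diffeomorphism $\Bb_m\to\R^m$. Thus $\Bb_m$ and $\R^m$ have the same Nash images, and $(-1,1)^d$ is one of them.

For $m\geq2$ we also use the complex square
$$
\kappa:\R^m\to\R^m,\quad x\mapsto(x_1^2-x_2^2,2x_1x_2,x_3,\ldots,x_m).
$$
It sends the half-space $\Hh:=\{x_1\geq0\}$ onto $\R^m$, and $\R^m\setminus\Hh$ onto a dense set.

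\subsection{Classical tools}\label{tools}
Let $X\subset\R^N$ be a Nash manifold of dimension $d\geq1$. For subsets of $X$, the interior $\Int$, the closure $\cl$ and the boundary $\partial$ are taken in $X$. We freely use the basic properties of dimension \cite[\S2.8]{bcr}. In particular, Zariski closure preserves dimension, and $\dim(\partial\Aa)<d$ for each semialgebraic set $\Aa\subset X$. We need three more textbook facts.
\begin{itemize}
\item[(A)] There is a Nash retraction $\nu:\Omega\to X$, where $\Omega\subset\R^N$ is an open semialgebraic neighborhood of $X$ \cite[Cor.8.9.5]{bcr}.
\item[(B)] A surjective semialgebraic map has a semialgebraic section. A semialgebraic map defined on a subset of $X$ becomes continuous after removing a semialgebraic set of dimension $<d$ from its domain \cite[Ch.6 (1.2), Ch.3 (2.11)]{vdd}.
\item[(C)] If $X$ is compact, a continuous map $X\to X$ homotopic to the identity is onto, as it has degree $1$ modulo $2$ on each connected component \cite[Ch.5]{hirsch}.
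\end{itemize}

The only deep result we use for Theorem \ref{main} is the following.

\begin{thm}[Hironaka \cite{hi}]\label{res}
Let $Z$ be a compact irreducible real algebraic set of dimension $d\geq1$ and $P$ a polynomial that is not identically zero on $Z$. There are a compact non-singular real algebraic set $X$ of dimension $d$, a regular map $\pi:X\to Z$ and an algebraic set $Y\subsetneq Z$ such that:
\begin{itemize}
\item[(1)] $\pi^{-1}(Y)$ is nowhere dense in $X$ and $\pi:X\setminus\pi^{-1}(Y)\to Z\setminus Y$ is biregular.
\item[(2)] At each point of $X$, the function $P\circ\pi$ is a unit times a monomial in a regular system of parameters.
\item[(3)] $Y\setminus\Sing(Z)$ is empty if $P=1$, and finite if $d\leq2$.
\end{itemize}
\end{thm}

Item (3), which is used only in Section \ref{s4}, records that one first resolves $Z$ and then blows up centers of codimension $\geq2$.

\begin{remark}\label{lift}
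\emph{An analytic path $\alpha:[0,1]\to Z$ that is not contained in $Y$ lifts to an analytic path in $X$.} Indeed, $\alpha^{-1}(Y)$ is finite by the identity principle. The coordinates of $\pi^{-1}\circ\alpha$ are bounded quotients of analytic functions, so they extend analytically to $[0,1]$.
\end{remark}

\subsection{Reduction to rectilinear sets}\label{construction}
The \emph{quadrants} of $\R^d$ are the sets
$$
\Qq_\delta:=\{x\in\R^d:\ \sign(x_i)=\delta_i\text{ for all }i\},\qquad\delta\in\{-1,0,1\}^d.
$$
The closure of a quadrant is a union of quadrants. A \emph{chart} of $X$ is a Nash diffeomorphism from $\R^d$ onto an open subset of $X$.

\begin{defn}\label{rect}
A semialgebraic subset $\Tt$ of a compact Nash manifold $X$ is \emph{rectilinear} if $\Int(\Tt)$ is dense in $\Tt$ and each point of $X$ equals $\phi(0)$ for some chart $\phi$ such that $\phi^{-1}(\Tt)$ is a union of quadrants.
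\end{defn}

Let $\Ss$ be a semialgebraic set of pure dimension $d\geq1$ whose Zariski closure $Z$ is irreducible. Embedding $\R^n$ in a sphere by inverse stereographic projection, we may assume that $Z$ is compact. Describe $\Ss$ inside $Z$ by sign conditions on polynomials $P_1,\ldots,P_s$, none of them identically zero on $Z$. Apply Theorem \ref{res} to $P:=P_1\cdots P_s$ and define
$$
\Tt_0:=\pi^{-1}(\Ss),\qquad\Tt:=\Tt_0\cap\cl(\Int(\Tt_0)),\qquad U:=\pi^{-1}(\Ss\setminus Y).
$$
By unique factorization, each $P_j\circ\pi$ is a unit times a monomial in the parameters given by (2). Take a small coordinate cube on which these units do not vanish, and stretch it onto $\R^d$ keeping the signs of the coordinates. In the resulting chart $\Tt_0$ is a union of quadrants. So is $\cl(\Int(\Tt_0))$, which is the closure of the union of the open quadrants in $\Tt_0$. Hence \emph{$\Tt$ is rectilinear, and it is compact if $\Ss$ is}.

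The set $U$ has pure dimension $d$, so $U\subset\Tt$. It contains $\Int(\Tt_0)\setminus\pi^{-1}(Y)$, so it is dense in $\Tt$. Moreover, the compact set $\pi(\cl(U))$ contains $\Ss\setminus Y$, which is dense in $\Ss$. Therefore
\begin{equation}\label{strict}
\Tt=\pi^{-1}(\Ss)\cap\cl(U)\qquad\text{and}\qquad\pi(\Tt)=\Ss.
\end{equation}
By the first equality, \emph{if the path in Remark {\rm\ref{lift}} lies in $\Ss$, its lift lies in $\Tt$}.

\begin{lem}\label{reduction}
Let $\Ss$ be a semialgebraic set of dimension $d\geq1$ connected by analytic paths. Then $\Ss$ is pure dimensional, its Zariski closure is irreducible, and the set $\Tt$ constructed above is connected.
\end{lem}
\begin{proof}
Let $Y'$ be an algebraic set that does not contain $\Ss$. Any point of $\Ss$ can be joined to a point of $\Ss\setminus Y'$ by an analytic path in $\Ss$, and this path meets $Y'$ only finitely often. So $\Ss\cap Y'$ is nowhere dense in $\Ss$, which gives the first two assertions. By lifting paths, any two points of $U$ can be joined in $\Tt$. As $U$ is dense in $\Tt$, the latter is connected.
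\end{proof}

\section{Gluing Nash images of a ball}\label{s3}

In this section $X\subset\R^N$ is a compact Nash manifold of dimension $d\geq1$. We fix a ball $D$, which is either $\ol{\Bb}_m$ with $m\geq d$ or $\Bb_m$ with $m\geq\max\{d,2\}$. Only the closed ball is needed for Theorem \ref{main}. A \emph{patch} is a subset of $X$ that is a Nash image of $D$. Two patches \emph{overlap} if their intersection has non-empty interior in $X$. Consider the disjoint caps
$$
D_1:=D\cap\{x_1\leq-\tfrac12\}\qquad\text{and}\qquad D_2:=D\cap\{x_1\geq\tfrac12\}.
$$

\subsection{Concentrating a patch in a cap}
We first parameterize a patch so that one cap covers it and the map is almost constant outside this cap.

\begin{lem}\label{cap}
For each patch $\Aa$ there is a semialgebraic set $E\subset X$ of dimension $<d$ with the following property. Given $p\in\Aa\setminus E$ and a neighborhood $W$ of $p$ in $X$, there are a Nash map $f:D\to\Aa$ and a map $s:\Aa\to D_1$ such that
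$$
f\circ s=\id_\Aa,\qquad s|_{\Aa\setminus E}\text{ is continuous},\qquad f(D\setminus D_1)\subset W.
$$
\end{lem}
\begin{proof}
{\sc Case 1.} \emph{$D$ is closed.} Take a Nash map $f_0:\R^m\to\Aa$ with $f_0(D)=\Aa$. By (B) it has a section $s_0:\Aa\to D$ that is continuous off a semialgebraic set $E$ of dimension $<d$. Given $p$, put $a:=s_0(p)$ and $b:=(-\frac34,0,\ldots,0)$. For $\ell\geq4$ define
$$
f(x):=f_0\big(a+2\rho(\ell(x-b))\big),\qquad s(y):=b+\frac1\ell\,(\rho|_D)^{-1}\Big(\frac{s_0(y)-a}{2}\Big).
$$
Then $f\circ s=\id_\Aa$, and $s(\Aa)\subset D_1$ because $\|s-b\|\leq\frac14$. On $D\setminus D_1$ we have $\|x-b\|\geq\frac14$, so there $f$ tends uniformly to $f_0(a)=p$ as $\ell\to\infty$. Any large $\ell$ works.

\smallskip
\noindent{\sc Case 2.} \emph{$D$ is open.} Composing with $\kappa$, we find a Nash map $f_0:\R^m\to\Aa$ such that $f_0(\Hh)=\Aa$ and $f_0(\R^m\setminus\Hh)$ is dense in $\Aa$. Take a section $s_0:\Aa\to\Hh$ and a set $E$ as in (B), and add to $E$ the set $\Aa\setminus f_0(\R^m\setminus\Hh)$, which has dimension $<d$. Then $p=f_0(a)$ for some $a$ with $a_1<0$. With $e:=(1,0,\ldots,0)$, the inversion
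$$
\sigma(x):=a+\frac{x+e}{\ell\,\|x+e\|^2}
$$
is a Nash diffeomorphism from $D$ onto $\{x_1>a_1+\frac1{2\ell}\}$, and $\|\sigma-a\|\leq\frac2\ell$ on $D\setminus D_1$. For large $\ell$ it follows that $\Hh\subset\sigma(D_1)$, and the maps $f:=f_0\circ\sigma$ and $s:=\sigma^{-1}\circ s_0$ are as required.
\end{proof}

\subsection{The union of two patches}
We now average two such maps. The weights make the error small compared with the distance to the boundaries of the patches, so that no point is gained and none is lost.

\begin{lem}[Gluing]\label{glue}
If two patches $\Aa_1,\Aa_2$ overlap, then $\Aa_1\cup\Aa_2$ is a patch.
\end{lem}
\begin{proof}
{\sc Step 1.} \emph{The permitted error.} Let $E_1,E_2$ be the sets given by Lemma \ref{cap}. Choose a polynomial $h\geq0$ whose zero set has dimension $<d$ and contains
$$
E_1\cup E_2\cup\partial\Aa_1\cup\partial\Aa_2.
$$
Let $\nu:\Omega\to X$ be as in (A), and let $\eta>0$ be such that the compact set $K:=\{\dist(\cdot,X)\leq\eta\}$ lies in $\Omega$. After multiplying $h$ by a small positive constant, we have $h\leq\eta$ on $X$ and $\|\nabla(h\circ\nu)\|\leq\frac12$ on $K$. We claim:
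\begin{equation}\label{safe}
y\in\Aa_i\ \text{ and }\ \|z-y\|\leq h(y)\quad\Longrightarrow\quad z\in\Omega\ \text{ and }\ \nu(z)\in\Aa_i.
\end{equation}
This is clear if $h(y)=0$. Otherwise, $h\circ\nu\geq h(y)/2>0$ on the segment $[y,z]\subset K$. The connected set $\nu([y,z])$ then contains $y$ and misses $\partial\Aa_i$, so it lies in $\Aa_i$.

\smallskip
\noindent{\sc Step 2.} \emph{The map.} Since the patches overlap, there is $p\in\Aa_1\cap\Aa_2$ with $c:=h(p)/2>0$. Let $W\subset X$ be a neighborhood of $p$ of diameter $\leq c$ on which $h\geq c$. Lemma \ref{cap}, combined with the symmetry $x\mapsto-x$ when $i=2$, provides Nash maps $f_i:D\to\Aa_i$ with $f_i(D\setminus D_i)\subset W$, and sections $s_i:\Aa_i\to D_i$ of $f_i$ that are continuous off $E_i$. Fix an integer $k\geq1$ with $(\frac35)^k\diam(X)\leq c$ and define
$$
F:=\frac{w_1f_1+w_2f_2}{w_1+w_2},\qquad w_1:=(2-x_1)^k\,(h\circ f_2),\quad w_2:=(2+x_1)^k\,(h\circ f_1).
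$$
At each point of $D$ at least one $f_i$ takes its value in $W$. Hence $w_1+w_2>0$, and $F:D\to\R^N$ is a Nash map. We claim:
\begin{equation}\label{close}
\|F-f_1\|\leq h\circ f_1\ \text{ on }D\setminus D_2,\qquad\|F-f_2\|\leq h\circ f_2\ \text{ on }D\setminus D_1.
\end{equation}
By symmetry it suffices to check the first inequality. Outside both caps, $f_1$ and $f_2$ take values in $W$, so $\|F-f_1\|\leq\|f_2-f_1\|\leq c\leq h\circ f_1$. On $D_1$ we have $h\circ f_2\geq c$ and $\frac{2+x_1}{2-x_1}\leq\frac35$, so
$$
\|F-f_1\|\leq\frac{w_2}{w_1}\|f_2-f_1\|\leq\Big(\frac35\Big)^k\,\frac{h\circ f_1}{c}\,\diam(X)\leq h\circ f_1.
$$
By \eqref{safe} and \eqref{close}, $g:=\nu\circ F$ is a Nash map on $D$ and $g(D)\subset\Aa_1\cup\Aa_2$.

\smallskip
\noindent{\sc Step 3.} \emph{Surjectivity.} Fix $i\in\{1,2\}$ and define $v:X\to\R^N$ by
$$
v(y):=\begin{cases}F(s_i(y))-y&\text{if }y\in\Aa_i,\\0&\text{if }y\notin\Aa_i.\end{cases}
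$$
Evaluating \eqref{close} at $s_i(y)\in D_i$ gives $\|v\|\leq h$, so $v$ is continuous at the zeros of $h$. It is also continuous on the open set $X\cap\{h>0\}$, which misses $\partial\Aa_i$ and $E_i$. Thus $G_t(y):=\nu(y+tv(y))$, for $t\in[0,1]$, is a homotopy starting at $\id_X$. By (C) the map $G_1:X\to X$ is onto. Since it fixes each point outside $\Aa_i$, we get
$$
\Aa_i\subset G_1(\Aa_i)=g(s_i(\Aa_i))\subset g(D).
$$
Therefore $g(D)=\Aa_1\cup\Aa_2$, as required.
\end{proof}

Call a non-empty finite family of patches \emph{linked} if any two members are joined by a chain of members in which consecutive ones overlap. Adding the members one at a time, we conclude that \emph{the union of a linked family is a patch}.

\subsection{Covering a rectilinear set with patches}

\begin{prop}\label{cover}
Let $\Tt\subset X$ be a non-empty connected rectilinear set, assumed compact if $D$ is closed. Then $\Tt$ is a patch.
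\end{prop}
\begin{proof}
Put $I:=[0,1]$ and $J:=[-1,1]$ if $D$ is closed, and $I:=(0,1)$ and $J:=(-1,1)$ if $D$ is open. By \S\ref{models}, a product of $d$ such intervals is a Nash image of $D$. In the first two steps we work in a chart as in Definition \ref{rect} and write $C:=(-1,1)^d$. As $\Int(\Tt)$ is dense in $\Tt$, each quadrant in $\Tt$ lies in the closure of an open quadrant in $\Tt$.

\smallskip
\noindent{\sc Step 1.} \emph{Boxes and bridges.} The \emph{box} of an open quadrant $\Qq_\veps\subset\Tt$ is the patch $\veps_1I\times\cdots\times\veps_dI$. It contains $\Qq_\veps\cap C$ and lies in $\Tt$.

Let now $\Qq_\delta\subset\Tt$ be a quadrant that is not open, say with $\delta_1=0$. Let $\Qq_\veps,\Qq_{\veps'}\subset\Tt$ be open quadrants, possibly equal, whose closures contain $\Qq_\delta$. Then $\veps_i=\veps'_i=\delta_i$ whenever $\delta_i\neq0$. Put $a_i:=0$ if $\delta_i\neq0$, $a_i:=1$ if $\veps_i\neq\veps_i'$, and $a_i:=2$ otherwise, and define
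$$
\beta(t,u_2,\ldots,u_d):=(\veps_1t^{a_1},\ \veps_2t^{a_2}u_2,\ \ldots,\ \veps_dt^{a_d}u_d).
$$
If all $u_i>0$, this point lies in $\Qq_\veps$, $\Qq_\delta$ or $\Qq_{\veps'}$ according as $t>0$, $t=0$ or $t<0$. So the patch $\beta(J\times I^{d-1})$ lies in $\Tt$; when $D$ is closed we use here that $\Tt$ is closed. We call this patch a \emph{bridge} of $\Qq_\delta$. Taking $t=0$ shows that it contains $\Qq_\delta\cap C$. It overlaps the boxes of $\Qq_\veps$ and $\Qq_{\veps'}$, because $\beta$ is a local diffeomorphism where $t\neq0$.

\smallskip
\noindent{\sc Step 2.} \emph{Local gluing.} For a quadrant $\Qq_\gamma\subset\Tt$ consider the open set
$$
V_\gamma:=\{x\in C:\ \gamma_ix_i>0\text{ whenever }\gamma_i\neq0\}\supset\Qq_\gamma\cap C.
$$
A quadrant meets $V_\gamma$ exactly when its closure contains $\Qq_\gamma$. The boxes and bridges of the quadrants in $\Tt$ that meet $V_\gamma$ cover $\Tt\cap V_\gamma$. They form a linked family: each of these bridges overlaps one of these boxes, and two different boxes overlap a common bridge of $\Qq_\gamma$. Hence \emph{some patch contains $\Tt\cap V_\gamma$ and lies in $\Tt$}.

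\smallskip
\noindent{\sc Step 3.} \emph{Global gluing.} The cubes $C$ of finitely many charts cover $X$. By Step 2 there are a finite covering of $\Tt$ by non-empty relatively open sets $O_j$ and patches $\Aa_j$ with $O_j\subset\Aa_j\subset\Tt$. If $O_j$ meets $O_l$, then $\Aa_j$ and $\Aa_l$ overlap, since $\Int(\Tt)$ is dense in $\Tt$. As $\Tt$ is connected, the family $\{\Aa_j\}$ is linked, and its union $\Tt$ is a patch.
\end{proof}

\subsection{Nash images of closed and open balls}

\begin{proof}[Proof of Theorem {\rm\ref{main}}, equivalence of {\rm(i)--(iv)}]
The implications (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (iv) are trivial, and images of segments give (ii) $\Rightarrow$ (iii). Assume (iv). If $d=0$, then $\Ss$ is a point. Otherwise, by Lemma \ref{reduction} and \eqref{strict}, $\Ss$ is a Nash image of a compact connected rectilinear set $\Tt$ of dimension $d$. By Proposition \ref{cover}, $\Tt$ is a Nash image of $\ol{\Bb}_d$, and hence so is $\Ss$. Composing with $\rho$ gives a map defined on all of $\R^d$, which proves (i).
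\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{open}}]
Argue in the same way with $D=\Bb_m$, for which $\Tt$ need not be compact, and recall that $\Bb_m$ is Nash diffeomorphic to $\R^m$.
\end{proof}

\section{Paths that meet all the regular components}\label{s4}

\subsection{A counterexample}
We first show that the clause for $d\geq3$ in Theorem \ref{main} is necessary.

\begin{example}\label{counter}
Let $\Ss:=\Ss_-\cup\Ss_+\subset\R^3$, where
\begin{align*}
\Ss_-&:=\{2|y|\leq x\leq1,\ -2\leq z\leq0\}\cup\big([-1,1]^2\times[-2,-1]\big),\\
\Ss_+&:=\{2|x|\leq y\leq1,\ 0\leq z\leq2\}\cup\big([-1,1]^2\times[1,2]\big).
\end{align*}
Each of $\Ss_\pm$ is the union of two convex polytopes with a common interior point, and $\Ss_-\cap\Ss_+=\{0\}$. So $\Ss$ is compact of pure dimension $3$, and the connected components of $\Reg(\Ss)=\Int(\Ss)$ are $\Int(\Ss_-)$ and $\Int(\Ss_+)$. The segment from $(0,0,-\frac32)$ to $(0,0,\frac32)$ lies in $\Ss$ and meets both of them. We claim: \emph{$\Ss$ is not connected by analytic paths}.

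Suppose that an analytic path $(x(t),y(t),z(t))$ in $\Ss$ goes from $(1,0,-1)$ to $(0,1,1)$. It passes through the origin finitely often. At one of these times $t_0$ it lies in $\Ss_-$ just before $t_0$ and in $\Ss_+$ just after $t_0$. Since $|z|<1$ near $t_0$, we have $2|y|\leq|x|$ just before $t_0$ and $2|x|\leq|y|$ just after it. But $x$ is not identically zero, so $|y/x|$ has a two-sided limit in $[0,+\infty]$ at $t_0$. This limit is both $\leq\frac12$ and $\geq2$, a contradiction.

Thus $\Ss$ is a Nash image of no ball and of no affine space. For $d>3$ the set $\Ss\times[-1,1]^{d-3}$ has the same properties.
\end{example}

\subsection{End of the proof of Theorem \ref{main}}
We may assume $d\geq1$. The implication (v) $\Rightarrow$ (vi) is trivial.

\begin{proof}[Proof of {\rm(i)} $\Rightarrow$ {\rm(v)}]
By Lemma \ref{reduction}, $\Ss$ is pure dimensional. Write $\Ss=f(\R^d)$ with $f$ Nash (\S\ref{models}). The Zariski closure $Y'$ of $\Ss\setminus\Reg(\Ss)$ has dimension $<d$, so each connected component of $\Reg(\Ss)$ contains a point $f(a_j)\notin Y'$. Let $\gamma:[0,1]\to\R^d$ be a polynomial path through the finitely many points $a_j$. Then $f\circ\gamma$ meets every component, and it meets $Y'$ only finitely often.
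\end{proof}

\begin{proof}[Proof of {\rm(vi)} $\Rightarrow$ {\rm(i)}]
Let $\alpha$ be as in (vi) and let $M_1,\ldots,M_r$ be the connected components of $\Reg(\Ss)$. They are open in $\Ss$ and their union is dense in $\Ss$. Each $M_j$ is a connected Nash manifold, so it is connected by analytic paths: approximate a continuous path by a polynomial one with the same ends and apply (A).

By the identity principle, the image of $\alpha$ lies in an irreducible component of the Zariski closure $Z$ of $\Ss$, and so does each $M_j$. A non-singular point lies in only one irreducible component, so all these components coincide and $Z$ is irreducible. We may therefore apply the construction of \S\ref{construction}. The embedding in a sphere is biregular onto its image, so it preserves $\Reg(\Ss)$. By Proposition \ref{cover} it suffices to show: \emph{$\Tt$ is connected}.

By lifting paths, each set $\pi^{-1}(M_j\setminus Y)$ lies in one connected component of $\Tt$, and the union of these sets is dense in $\Tt$. This settles the case $r=1$, so assume $r\geq2$. If $\alpha$ is not contained in $Y$, then $\alpha^{-1}(Y)$ is finite, while each $\alpha^{-1}(M_j)$ is open and non-empty. The lift of $\alpha$ then meets every $\pi^{-1}(M_j\setminus Y)$, and $\Tt$ is connected. It remains to arrange that $\alpha$ is not contained in $Y$.

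\smallskip
\noindent{\sc Case 1.} $d\leq2$. The path $\alpha$ is not constant, so it takes infinitely many values in $\Reg(\Ss)$. By Theorem \ref{res}(3) they do not all lie in $Y$.

\smallskip
\noindent{\sc Case 2.} $d\geq3$. Let $t_1,\ldots,t_s$ be the times at which $\alpha$ is outside $\Reg(\Ss)$. Apply Theorem \ref{res} with $P=1$ to get $\pi_0:X_0\to Z$, and let $\widetilde\alpha$ be the lift of $\alpha$ to $X_0\subset\R^N$. Let $\nu_0$ be a Nash retraction onto $X_0$ of a bounded open semialgebraic neighborhood. The set $O:=(\pi_0\circ\nu_0)^{-1}(\Reg(\Ss))$ is open and semialgebraic. The function $\dist(\widetilde\alpha(t),\R^N\setminus O)$ is continuous and subanalytic on $[0,1]$ and vanishes only at the $t_j$. By \L ojasiewicz's inequality \cite[Thm.6.4]{bm} it is bounded below by $\theta(t):=c\prod_j(t-t_j)^{2k}$ for some $c>0$ and some integer $k\geq1$. For $u\in\Bb_N$ consider the analytic path
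$$
\alpha_u(t):=\pi_0\big(\nu_0(\widetilde\alpha(t)+\theta(t)u)\big).
$$
It agrees with $\alpha$ at the times $t_j$. At any other time $t$, the set $\{\alpha_u(t):u\in\Bb_N\}$ is a connected neighborhood of $\alpha(t)$ in $\Reg(\Ss)$. Hence every $\alpha_u$ is a path in $\Ss$ that meets all the $M_j$, and some $\alpha_u$ is not contained in $Y$. We replace $\alpha$ by this path.
\end{proof}

\section{Proof of Theorem \ref{surj}}\label{s5}

We follow the plan of \cite[\S\S4--5]{cf1} in a shortened form. Each irreducible component is mapped onto a large subset of an affine space while the other components are collapsed to a point. The first lemma is a variant of \cite[Lem.4.2]{cf1}. Recall that a semialgebraic function of one variable has a convergent Puiseux expansion at $+\infty$. In particular, if it is positive, it eventually exceeds some power $t^{-k}$.

\begin{lem}\label{unbounded}
Let $V\subset\R^d$ be an unbounded open semialgebraic set, where $d\geq2$. Then $\Phi(V)=\R^d$ for some Nash map $\Phi:\R^d\to\R^d$.
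\end{lem}
\begin{proof}
Write the points of $\R^d$ as $(t,x')$ with $t\in\R$. We may assume that $t$ is not bounded above on $V$. After applying the Nash diffeomorphism $t\mapsto t+\sqrt{1+t^2}$ from $\R$ onto $(0,+\infty)$, we have $V\subset\{t>0\}$, and it suffices to define $\Phi$ on $\{t>0\}$.

By (B) there is a semialgebraic curve $(t,\gamma(t))\in V$, defined for large $t$. Its distance to $\R^d\setminus V$ eventually exceeds $2t^{-k}$ for some integer $k$. Truncating the Puiseux expansion of $\gamma$, we get a Nash map $\gamma^*$ on $(0,+\infty)$ and a number $t_0\geq1$ such that
$$
\{t\geq t_0,\ \|x'-\gamma^*(t)\|\leq t^{-k}\}\subset V.
$$
In the Nash coordinates $t$ and $y:=t^{k+1}(x'-\gamma^*(t))$ this subset is $\{t\geq t_0,\ \|y\|\leq t\}$, which contains $\{t\geq t_0+\|y\|^2\}$. So the image of $V$ under $(t-t_0-\|y\|^2,y)$ contains $\Hh$. Composing with $\kappa$ finishes the proof.
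\end{proof}

\begin{lem}\label{collapse}
Let $\Rr\subset\Ss\subset\R^m$ be semialgebraic sets, with $\Rr$ closed in $\Ss$ and of dimension $d\geq1$. Let $g$ be a Nash function on $\Ss$ with $\dim(\Rr\cap\{g=0\})<d$. Then there is a Nash map $H:\Ss\to\R^d$ that vanishes on $\{g=0\}$ and such that $H(\Rr)$ is a neighborhood of $0$. If $d\geq2$ and $\Rr^{(d)}$ is not compact, we can achieve $H(\Rr)=\R^d$.
\end{lem}
\begin{proof}
The set $\Rr':=\Rr^{(d)}\setminus\{g=0\}$ has pure dimension $d$ and is dense in $\Rr^{(d)}$. Choose a point $a$ near which $\Rr'$ is a Nash manifold, and a linear map $L:\R^m\to\R^d$ that is injective on its tangent space at $a$. By the inverse function theorem, $H(x):=g(x)L(x-a)$ satisfies the first assertion.

Suppose that $d\geq2$ and $\Rr^{(d)}$ is not compact. Being closed in $\Ss$, it is unbounded or has a closure point $p\notin\Ss$. Put $\theta:=1+\|x\|^2$ in the first case and $\theta:=\|x-p\|^{-2}$ in the second. This is a positive Nash function on $\Ss$ that is unbounded on $\Rr'$. By (B) there is a semialgebraic curve $\gamma$ in $\Rr'$ with $\theta(\gamma(t))=t$ for large $t$. Along it $g\theta^k$ is unbounded for some integer $k$. The Nash map
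$$
G:\Ss\to\R^{m+1},\quad x\mapsto g(x)\theta(x)^k\,(1,x)
$$
is injective on $\Rr'$, so $G(\Rr')$ has pure dimension $d$, and it is unbounded. Noether normalization gives a linear map $L':\R^{m+1}\to\R^d$ that is proper and has finite fibers on the Zariski closure of $G(\Rr')$. Thus $L'(G(\Rr'))$ is also unbounded and of pure dimension $d$, and so its interior is unbounded. Apply Lemma \ref{unbounded} to this interior and take $H:=\Phi\circ L'\circ G-\Phi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{surj}}]
Semialgebraic maps do not raise dimension, so the inequalities are necessary. Assume that they hold and that the common point of the sets $\Tt_i$ is the origin.

We use two facts from \cite[Lem.2.4, Lem.3.6, Thm.4.3]{fg}. Each $\Ss_j$ is the zero set of a Nash function on $\Ss$, and the zero set of a non-zero Nash function on an irreducible semialgebraic set has smaller dimension than that set. Taking products, we obtain Nash functions $g_i$ on $\Ss$ with
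$$
\{g_i=0\}=\bigcup_{j\neq i}\Ss_j\qquad\text{and}\qquad\dim(\Ss_i\cap\{g_i=0\})<d_i.
$$

Let $i$ be an index with $d_i\geq1$. By Theorems \ref{main} and \ref{open} and \S\ref{models}, there is a surjective Nash map $F_i:\R^{d_i}\to\Tt_i$ which, if $\Tt_i$ is compact, is already surjective on a bounded set. After a translation of $\R^{d_i}$ we have $F_i(0)=0$. Apply Lemma \ref{collapse} to $\Ss_i$ and $g_i$ to get $H_i:\Ss\to\R^{d_i}$. If $\Tt_i$ is compact, multiply $H_i$ by a large constant. If it is not, choose $H_i$ with $H_i(\Ss_i)=\R^{d_i}$. In both cases $F_i\circ H_i$ maps $\Ss_i$ onto $\Tt_i$ and vanishes on the other components.

If $d_i=0$, then $\Tt_i=\{0\}$. Therefore $f:=\sum_{d_i\geq1}F_i\circ H_i$ satisfies $f(\Ss_i)=\Tt_i$ for all $i$, as required.
\end{proof}

\begin{remark}
For $\Rr=\Ss$ and $g=1$, the first map $H$ in the proof of Lemma \ref{collapse} is affine. So the same argument gives the B\"archen--Sch\"afchen theorem \cite[Thm.1.15]{cf1}: if $\Tt\neq\varnothing$ is a compact semialgebraic set connected by analytic paths and $\dim(\Tt)\leq\dim(\Ss)$, some Nash map defined on all of $\R^m$ sends $\Ss$ onto $\Tt$.
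\end{remark}

\end{document}
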